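# Explicit gravitational radiation as free boundary data in normal coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two radiation eigenfields identified by Bona and Palenzuela are shown to be free data for the full vacuum Einstein equations. The gauge is that of their evolution system: zero shift and a Bona–Massó lapse, including the harmonic and 1+log cases. On the boundary of a smooth bounded domain we prescribe the incoming radiation eigenfields and one scalar, all of them algebraic in the first order variables. Existence, uniqueness and continuous dependence are proved for smooth data of any size, locally in time. The scalar is taken from a two-parameter family, whose uniformly stable range is found in closed form. It contains the expansion of the wave fronts, which removes an ill posed mode that no condition on the lapse alone can detect.

## I. Introduction

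The hyperbolic character of Einstein's equations was first put to use in harmonic coordinates [1]. Numerical Relativity often starts instead from the 3+1 decomposition. In normal coordinates,

$$ds^2=-\alpha^2dt^2+\gamma_{ij}\,dx^idx^j , \tag{1}$$

the vacuum equations split into evolution equations and constraints:

$$\partial_t\gamma_{ij}=-2\alpha K_{ij},\qquad \partial_tK_{ij}=-\nabla_i\nabla_j\alpha+\alpha\,[{}^{(3)}R_{ij}-2K^2_{ij}+{\rm tr}K\,K_{ij}], \tag{2}$$

$$H\equiv{}^{(3)}R-{\rm tr}(K^2)+({\rm tr}K)^2=0,\qquad M_i\equiv\nabla_kK^k{}_i-\partial_i{\rm tr}K=0 . \tag{3}$$

We close them with the Bona–Massó slicing [2],

$$\partial_t\ln\alpha=-\alpha f(\alpha)\,{\rm tr}K , \tag{4}$$

where $f$ is any smooth positive function. Harmonic slicing is $f=1$, and 1+log slicing is $f=2/\alpha$.

Bona and Palenzuela [3] found a strongly hyperbolic first order form of these equations with a distinctive property. Its radiation eigenfields across a surface $\Sigma$ are the traceless parts of $K_{ab}\pm\kappa_{ab}$, where $\kappa_{ab}$ is the extrinsic curvature of $\Sigma$ in the slice. This is a statement about the principal part, one direction at a time. It leaves a stronger question open: can the incoming eigenfields be prescribed at will on a boundary, so as to determine a solution of the nonlinear equations?

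Nonlinear boundary theorems are available in other gauges. Friedrich and Nagy [4] prescribe Weyl components in a tetrad formulation. In harmonic coordinates [5,6], the shear can be prescribed together with four further functions tied to a background metric [7]. Fournodavlos and Smulevici [8] treat maximal slicing, with the conformal metric of the boundary sections as data, and also totally geodesic boundaries. An and Anderson [9] couple the metric to a wave map.

For the slicing (4), the published results that we know of concern linearized or frozen coefficient problems [10–12]. The same is true of the recent classification of boundary data in Ref. [13]. The closest work is that of Sarbach and Tiglio [10], who derived necessary conditions for first order systems with live lapse and fixed shift. For the ordering of derivatives chosen in Ref. [3] ($\zeta=1$ in their notation), they found that prescribing the incoming radiation and gauge eigenfields admits ill posed modes.

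We show that the answer is nevertheless positive, provided the scalar condition is changed. The result is stated in Section II. Section III gives a general existence method, which is applied in Sections IV and V. Section VI interprets the boundary conditions.

## II. A first order boundary problem

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary $\Sigma$. Write $u$ for the future unit normal to the slices, $n$ for the outward unit normal to $\Sigma$ in a slice, and $\sigma_{ab}$ for the metric of $\Sigma$. The second fundamental form of $\Sigma$ along the null vector $\ell=u+n$ is

$$\chi_{ab}=\kappa_{ab}-K_{ab}.$$

Its traceless part $\hat\chi_{ab}$ is, up to sign, the incoming radiation eigenfield of Ref. [3].

The system of Ref. [3], with their choice $\mu=2$, uses the variables $D_{kij}=\frac12\partial_k\gamma_{ij}$ and $A_i=\partial_i\ln\alpha$. They are evolved by

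$$\partial_tD_{kij}+\partial_k(\alpha K_{ij})=0,\qquad \partial_tA_i+\partial_i(\alpha f\,{\rm tr}K)+2\alpha M_i=0 . \tag{5}$$

In (2), the Ricci tensor is expressed through $D_{kij}$, and $\nabla_i\nabla_j\alpha$ is replaced by $\alpha(\nabla_{(i}A_{j)}+A_iA_j)$.

The trace in $\hat\chi$ involves the unknown metric. To have exactly two free functions, fix a metric $\mathring\sigma$ on $\Sigma$ and give a $\mathring\sigma$-traceless tensor $q_{ab}(t,x)$. Our boundary conditions are

$$\hat\chi_{ab}=q_{ab}-\frac{\sigma^{cd}q_{cd}}{\sigma^{cd}\mathring\sigma_{cd}}\,\mathring\sigma_{ab}, \tag{6}$$

$$A^n-b\,f\,{\rm tr}K+c\,{\rm tr}\chi=p(t,x). \tag{7}$$

Equation (6) says that $q$ is the $\mathring\sigma$-traceless part of $\hat\chi$. Here $b>0$ and $c$ are constants. Put

$$c_1=2c-1,\qquad c_2=b+2c,\qquad \Theta=b\,c_2+c_1/f .$$

The stability criterion will be

$$c_1>0,\qquad c_2\,\Theta^2<4b\,(\Theta-c_1). \tag{8}$$

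For example, $b=1/2$, $c=11/20$ satisfies (8) for every $f\ge1/3$. This covers harmonic slicing, and 1+log slicing with $\alpha\le6$. More generally, given $f_0>0$ and $0<b<1$, any $c$ slightly above $1/2$ works for all $f\ge f_0$.

Initial data are smooth fields $(\alpha>0,\gamma,K)$ on $\bar\Omega$ satisfying (3). Through (2) and (4) they determine all time derivatives at $t=0$. We call smooth $(q,p)$ *compatible* if (6) and (7) hold to all orders at $t=0$. This fixes their Taylor series at $t=0$ and nothing else.

**Theorem.**

(a) *If the data are compatible and (8) holds on $\Sigma$ at $t=0$, then (1)–(4), (6), (7) have a smooth solution on $[0,T]\times\bar\Omega$ for some $T>0$.*

(b) *Let $g$ be a smooth solution on any interval $[0,T]$, with (8) holding on $[0,T]\times\Sigma$. It is the only smooth solution with its data. All compatible data sufficiently close in $C^\infty$ have solutions on the same interval, which depend continuously on the data in $C^\infty$.*

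(c) *Give $D_{kij}$ and $A_i$ their defining values initially. Then $g$ is also the unique smooth solution of the first order system with boundary conditions (6), (7) and $M_i=0$.*

(d) *For $b>0$, criterion (8) is necessary and sufficient for the uniform Lopatinskii condition of the reduction in Section IV. Suppose that $c_1<0$, or that $f\ge1$, $c_1>0$ and the second inequality in (8) is strictly reversed. Then the equations in normal coordinates, linearized on a flat half-space, have modes of arbitrarily fast growth.*

## III. The general boundary problem for wave systems

Call a smooth function *flat* if it vanishes to infinite order at $t=0$. We consider problems for $w\in\mathbb R^N$ of the form

$$P^{\mu\nu}(t,x,w)\,\partial_\mu\partial_\nu w=Q(t,x,w,\partial w)\quad\text{in }\Omega, \tag{9}$$

$$B^\mu(t,x,w)\,\partial_\mu w=G(t,x,w,\psi,\partial_a\psi),\qquad \Psi(t,x,w)=0\quad\text{on }\Sigma . \tag{10}$$

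There are $N$ boundary conditions in all. The first group may take values in a vector bundle over $\Sigma$. The map $\psi(t,\cdot):\Sigma\to\Sigma\subset\mathbb R^3$, which will label the boundary observers, obeys

$$\partial_t\psi+\mathcal V^a(t,x,w)\,\partial_a\psi=0,\qquad\psi(0,x)=x . \tag{11}$$

Suppose that $\bar w$ satisfies $\mathcal V(\bar w)=0$ and solves (9), (10) up to flat residuals. We make two hypotheses.

**(H1)** For $w$ near $\bar w$, the determinant of $P(\Xi)=P^{\mu\nu}\Xi_\mu\Xi_\nu$ is a product of Lorentzian forms $g_I^{\mu\nu}\Xi_\mu\Xi_\nu$, $I=1,\dots,N$. At $\bar w$, each $g_I$ has the form (1). Over each spatial covector $\xi\neq0$, the $N$ future roots have independent kernel vectors, locally smooth in $(t,x,w)$ and analytic in $\xi$. The same holds for the past roots.

**(H2)** Freeze the coefficients at $\bar w$ at any boundary point, with the domain becoming $z<0$. Consider the solutions $h(z)e^{st+i\omega_ax^a}$ of $P^{\mu\nu}\partial_\mu\partial_\nu h=0$ that decay as $z\to-\infty$ for ${\rm Re}\,s>0$. Extend this $N$-dimensional space continuously to ${\rm Re}\,s\ge0$, $(s,\omega)\ne0$. Then only $h=0$ satisfies $B^\mu\partial_\mu h=0$ and $(\partial_w\Psi)h=0$ at $z=0$. This is the uniform Lopatinskii condition.

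**Proposition.** *Under (H1) and (H2), there is for short time a unique smooth solution with $w-\bar w$ flat. Suppose further that a sequence of such problems, with their approximate solutions, converges in $C^\infty$ on $[0,T]$ to one for which $\bar w$ is exact and (H1), (H2) hold on $[0,T]$. Then their solutions eventually exist on $[0,T]$ and converge to $\bar w$ in $C^\infty$.*

For $\eta\geq1$ we use the norms

$$\|v\|_m=\sum_{|J|\le m}\eta^{m-|J|}\|e^{-\eta t}\partial^Jv\|_{L^2([0,T]\times\Omega)} .$$

We write $|v|_m$ for the analogous norms on $[0,T]\times\Sigma$, with tangential derivatives only.

The proof rests on Kreiss' theorem [14], in the following form. Take a linear first order system $\partial_tU+\mathsf A^j\partial_jU+\mathsf A^0U=F$, with $\mathsf BU=G$ on $\Sigma$. Let its matrices depend smoothly on $(t,x)\in[0,T_0]\times\bar\Omega$ and on a parameter $v'$ near zero. Assume that:

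- the boundary is noncharacteristic;
- $\mathsf A^j\xi_j$ has real eigenvalues and a basis of eigenvectors, both locally smooth in $(t,x,v')$ and analytic in $\xi\ne0$;
- the uniform Lopatinskii condition holds at $v'=0$.

Then there are constants $\delta,\eta_0,C$ with the following property. If $T\le T_0$ and $v'(t,x)$ is smooth with $\|v'\|_{C^1}\le\delta$, flat $F,G$ give a unique flat solution, and

$$\eta^{1/2}\|U\|_0+|U|_0\le C\,(\eta^{-1/2}\|F\|_0+|G|_0),\qquad\eta\ge\eta_0 . \tag{12}$$

See Ref. [15] for existence, regularity and the dependence on the Lipschitz norm. The second assumption is the geometric regularity of Métivier and Zumbrun [16]. It gives the block structure on which the theorem depends, including the continuous extension of the decaying modes. We need it in place of constant multiplicity only where $f$ passes through 1.

### A. Linear estimate

Assume first that there is no condition $\Psi=0$. Let $z$ be a defining function of $\Omega$, equal near $\Sigma$ to the signed Euclidean distance and negative inside. Put $X=\partial_t+\varepsilon_0\,\partial_iz\,\partial_i$, with $\varepsilon_0>0$ so small that $X$ is timelike for all the $g_I$.

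Following the standard reduction along a timelike field [17], replace $P^{\mu\nu}\partial_\mu\partial_\nu v=F$ by

$$X^\mu\partial_\mu v=X^\mu V_\mu,\qquad X^\mu(\partial_\mu V_i-\partial_iV_\mu)=0,\qquad P^{\mu\nu}\partial_\mu V_\nu=F,$$

with boundary condition $B^\mu V_\mu=G$. The form $V-dv$ is Lie dragged by $X$. Since $X$ points outwards at $\Sigma$, flat solutions have $V=dv$.

The characteristic determinant is proportional to $\Xi(X)^{3N}\det P(\Xi)$, so the boundary is noncharacteristic. There are $2N$ eigenvectors $V=\Xi\otimes h$, with $h$ as in (H1). On $\Xi(X)=0$, the component $v$ is arbitrary, while $X^\mu V_\mu=0$ and $P^{\mu\nu}\Xi_\mu V_\nu=0$. As $P(\Xi)$ is invertible there, this is a smooth eigenspace of dimension $3N$. Its eigenvalue is separated from the others.

In the frozen principal part, $v$ and $dV$ are transported by $X$, so they vanish for decaying modes. These modes are therefore $V=dh$, with $h$ as in (H2), and Kreiss' theorem applies. Define

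$$E_m(v)=\eta^{1/2}\|v\|_{m+1}+|v|_{m+1}+|\partial v|_m .$$

Flat functions satisfy $\eta\|v\|_0\le\|\partial_tv\|_0$, and likewise on the boundary. With coefficients evaluated at $\bar w+v'$, estimate (12) thus gives

$$E_0(v)\le C\,(\eta^{-1/2}\|P\partial\partial v\|_0+|B\partial v|_0). \tag{13}$$

Now let $v'$ be flat with $\|v'\|_{C^2}\le\delta\le1$. Commute the equations with up to $m$ vector fields tangent to the boundary. By the weighted Moser inequalities [15], the interior and boundary commutators are bounded, respectively, by

$$C_m(\|v\|_{m+1}+\|v\|_{C^2}\|v'\|_m),\qquad C_m(|\partial v|_{m-1}+\|v\|_{C^2}|v'|_m).$$

The remaining normal derivatives are recovered from the equation. For $\eta\ge\eta_m$, the terms containing only $v$ are absorbed, leaving

$$E_m(v)\le C_m\big(\eta^{-1/2}\|P\partial\partial v\|_m+|B\partial v|_m+\eta^{-1}\|v\|_{C^2}E_m(v')\big). \tag{14}$$

### B. Iteration

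Start from $v_0=0$. Put $w_j=\bar w+v_j$, let $\psi_j$ solve (11) with $w_j$, and define the flat function $v_{j+1}$ by

$$P(w_j)\,\partial\partial(\bar w+v_{j+1})=Q(w_j,\partial w_j),\qquad B(w_j)\,\partial(\bar w+v_{j+1})=G(w_j,\psi_j,\partial_a\psi_j).$$

As long as $\|v_j\|_{C^2}\le\delta$, the transport equation on the closed surface $\Sigma$ gives

$$\|\psi_j-x\|_{C^2}\le C\|v_j\|_{C^2},\qquad|\psi_j-x|_{m+1}\le C_m\eta^{-1}|v_j|_{m+1}.$$

Since $E_m$ controls $m+1$ derivatives of the boundary values, the term $\partial_a\psi$ loses no derivative. Let $F_0,G_0$ be the residuals of $\bar w$, and set $R_m=\eta^{-1/2}\|F_0\|_m+|G_0|_m$. Then (14) yields

$$E_m(v_{j+1})\le C_m\big[R_m+\eta^{-1}(1+\|v_{j+1}\|_{C^2})\,E_m(v_j)\big]. \tag{15}$$

For flat functions, Sobolev's inequality gives $\|v\|_{C^2}\le C_*e^{\eta T}E_4(v)$, uniformly in $T\le T_0$. Fix $\eta\ge\max(\eta_4,8C_4)$ and put $\rho=\delta e^{-\eta T}/C_*$. If $C_4R_4\le\rho/2$, then (15) preserves the bound $E_4(v_j)\le\rho$, and with it $\|v_j\|_{C^2}\le\delta$. This condition on $R_4$ holds if $T$ is small, or if the residuals are small.

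For each $m$, a larger $\eta$ in (15) now gives $E_m(v_j)\le2C_mR_m$ on the same interval. Applying (13) and the transport estimate to differences gives

$$E_0(v_{j+1}-v_j)\le C\eta^{-1}E_0(v_j-v_{j-1}).$$

By interpolation, the iterates converge in $C^\infty$. The same difference estimate proves uniqueness for short time.

The constants are uniform along a convergent sequence of problems, because small changes of the coefficients can be included in the parameter of Kreiss' theorem. Thus $E_m\le2C_mR_m$ also proves the convergence statement.

### C. Conditions without derivatives

It remains to allow $\Psi=0$. For each component of $\Psi$, add three unknowns $Y_i$ with $g_1^{\mu\nu}\partial_\mu\partial_\nu Y_i=0$, taking $\bar Y_i=0$. Replace $\Psi=0$ by the four conditions

$$\ell(Y_i)=\sigma_i{}^j\partial_j\Psi,\qquad u(\Psi)=\tfrac12\sigma^{ij}\partial_iY_j . \tag{16}$$

Here $u,\ell,\sigma$ belong to $g_1$ at $\bar w$, and $\Psi$ is differentiated as a composite function. These conditions are of the first type in (10).

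In a frozen orthonormal frame, put $\lambda=\sqrt{s^2+\omega^2}$, with ${\rm Re}\,\lambda>0$ for ${\rm Re}\,s>0$. Then $s+\lambda\neq0$ on ${\rm Re}\,s\ge0$, $(s,\omega)\neq0$. The first condition in (16) gives $Y_z=0$ and $(s+\lambda)Y_a=i\omega_a\Psi$. The second becomes $\frac12(s+\lambda)\Psi=0$. Hence the enlarged problem satisfies (H1) and (H2), and it can be solved as above.

For its solution, extend the boundary values of $\Psi$ to a flat solution $\tilde\Psi$ of $g_1^{\mu\nu}\partial_\mu\partial_\nu\tilde\Psi=0$. This is the classical Dirichlet problem for a wave equation. By the computation just made, $(\tilde\Psi,Y)$ solves a homogeneous linear problem to which (13) applies. Therefore $\Psi=0$ and $Y=0$. Conversely, any solution of (9)–(11) solves the enlarged problem with $Y=0$. This proves the Proposition. ∎

## IV. Getting a stable boundary condition

### A. An auxiliary gauge

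We keep the slicing, but temporarily allow a shift $\beta^i$. Put $\phi=\ln\alpha$, $\epsilon=1/f-1$, and

$$Z^\mu=-\Box x^\mu-\epsilon\,u(\phi)\,u^\mu-S^\mu(t,x),\qquad S^0=0,$$

where $S^i$ will be chosen later. Since $\alpha Z^0=-u(\phi)/f-{\rm tr}K$, the equation $Z^0=0$ is the slicing condition (4). Using the same device as in the Z4 and modified harmonic formalisms [18], we solve

$$R_{\mu\nu}=\nabla_{(\mu}Z_{\nu)} . \tag{17}$$

This has the form (9), with $w=(g_{\mu\nu})$ and

$$P(\Xi)h_{\mu\nu}=g(\Xi,\Xi)\,h_{\mu\nu}+\epsilon\,\Xi(u)\,h(u,u)\,u_{(\mu}\Xi_{\nu)} .$$

The nine tensors with $h(u,u)=0$ are kernel vectors on the light cone. The tensor $u_{(\mu}\Xi_{\nu)}$ is a kernel vector on the cone of $\gamma^{\mu\nu}-u^\mu u^\nu/f$. Its $uu$ component is nonzero there, so the ten vectors are independent even at $f=1$. Hence (H1) holds near any metric of the form (1).

Let $\Pi$ denote the Euclidean projection of spatial components onto the tangent plane of $\Sigma$. The ten boundary conditions are:

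- $Z^\mu=0$;
- conditions (6) and (7), with $-f\,{\rm tr}K$ written as $u(\phi)$, and with $q,\mathring\sigma,p$ pulled back by $\psi$, where $\mathcal V=-\Pi\beta$ in (11);
- $u(z)=0$ and $\Pi\ell=L(t,x)$, for a given tangent field $L$.

The last three combine into $\Psi^i=(\Pi\ell-L)^i+u(z)\,\partial_iz=0$. The condition $\Pi\ell=L$ is a Sommerfeld condition on the tangential coordinates, similar to the one in Ref. [9]. To put (6) in a fixed bundle, we take its $\mathring\sigma$-traceless part, which loses no information.

### B. The boundary determinant

Freeze the coefficients. A linear change of coordinates makes the metric Minkowskian, with $u=\partial_t$, $n=\partial_z$ and tangential wave vector $(\omega,0)$, $\omega\geq0$. For perturbations $h_{tt}=-2\phi$, $h_{ti}=\beta_i$ and $h_{ij}$, the equations are

$$\partial_t^2\phi=f\Delta\phi,\qquad\Box\beta_i=-\epsilon\,\partial_i\partial_t\phi,\qquad\Box h_{ij}=0 .$$

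Put $\tilde\lambda=\sqrt{\omega^2+s^2/f}$, with the same choice of branch as for $\lambda$. The general decaying solution is $h'_{\mu\nu}e^{\lambda z}$, for an arbitrary constant tensor $h'$, plus the perturbation

$$\phi=s\mathcal T,\qquad\beta_i=-\partial_i\mathcal T,\qquad \mathcal T=\phi_0\,\frac{e^{\tilde\lambda z}-e^{\lambda z}}{s},\qquad\phi_0=-\tfrac12h'_{tt}. \tag{18}$$

Near $s=0$ we have $\tilde\lambda-\lambda=\epsilon s^2/(\tilde\lambda+\lambda)$. So this basis is continuous on the whole set ${\rm Re}\,s\ge0$, $(s,\omega)\neq0$, with $\mathcal T=0$ at $s=0$.

The linearized gauge vector is

$$Z_t=\partial_t\phi/f+\partial_i\beta_i-\tfrac12\partial_th_{ii},\qquad Z_i=-\partial_t\beta_i-\partial_i\phi+\partial_jh_{ij}-\tfrac12\partial_ih_{jj}.$$

The contribution of (18) cancels the $f$ dependence. Thus $Z_\mu=0$ becomes $\Xi^\mu h'_{\mu\nu}=\frac12\Xi_\nu\,{\rm tr}\,h'$, where $\Xi=(s,i\omega,0,\lambda)$ is null.

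Because $\Xi(\ell)=s+\lambda\ne0$, a unique term $2\Xi_{(\mu}\zeta_{\nu)}$ can be subtracted from $h'$ to leave a tensor orthogonal to $\ell$. That tensor is then traceless and orthogonal to $\Xi$. Hence

$$h'_{\mu\nu}=2\Xi_{(\mu}\zeta_{\nu)}+2a_+(m_1m_1-m_2m_2)_{\mu\nu}+2a_\times(m_1m_2+m_2m_1)_{\mu\nu},$$

$$m_1=dx^1-\frac{i\omega}{s+\lambda}(dz-dt),\qquad m_2=dx^2 .$$

The linearized null second fundamental form is $\chi_{ab}=\frac12\ell(h_{ab})-\partial_{(a}h_{b)\mu}\ell^\mu$. Write $W=\zeta^z-\zeta^t$ and $\varrho=(\lambda-s)/(\lambda+s)$. At $z=0$ we find

$$\chi_{12}=(s+\lambda)a_\times,\qquad\chi_{11}-\chi_{22}=2(s+\lambda)a_++\omega^2W,\qquad{\rm tr}\chi=\omega^2W,$$

$$\phi_0=s\zeta^t+\varrho a_+,\qquad A^n=\tilde\lambda\phi_0,\qquad\beta_z=s\zeta^z-\lambda\zeta^t+2\varrho a_+-\frac{\tilde\lambda-\lambda}{s}\,\phi_0 .$$

The components $\zeta^1,\zeta^2$ enter only the condition on $\Pi\ell$. They do so through $-(s+\lambda)\zeta^a$, so that condition determines them uniquely. Condition (6) gives $a_\times=0$.

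For $s\ne0$ we may use $(a_+,W,\phi_0)$ as the remaining unknowns. The other component of (6), the condition $s\beta_z=0$, and (7) read

$$\begin{aligned}2(s+\lambda)\,a_++\omega^2W&=0,\\(\lambda-s)\,a_++s^2W-(\tilde\lambda-s)\,\phi_0&=0,\\c\,\omega^2W+(\tilde\lambda+bs)\,\phi_0&=0 .\end{aligned} \tag{19}$$

The determinant is $(s+\lambda)\mathcal D$, where

$$\mathcal D=2s\lambda(\tilde\lambda+bs)+\omega^2(c_1\tilde\lambda-c_2s). \tag{20}$$

At $s=0$ the conditions give instead $\phi_0=a_+=-\omega W/2$, $c_1W=0$ and $\omega\zeta^t=2a_+$. These force a trivial solution exactly when $\mathcal D=c_1\omega^3\ne0$. Therefore (H2) holds if and only if $\mathcal D\neq0$ for ${\rm Re}\,s\ge0$, $(s,\omega)\neq0$.

### C. Zeros of the determinant

For $\omega=0$ we have $\mathcal D=2(b+f^{-1/2})s^3\neq0$. By homogeneity, set $\omega=1$. Then $\mathcal D(0)=c_1$, and $\mathcal D\sim2(b+f^{-1/2})s^3$ at infinity. So $c_1=0$ gives a zero at $s=0$, and $c_1<0$ gives a real zero $s>0$.

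Let $c_1>0$, so that $c_2=1+b+c_1>1$. Follow the curve $\mathcal D(i\tau)$, $\tau\ge0$, and put $\tau_1=\min(1,\sqrt f)$. Beyond $\tau_1$ there are three cases:

$$\begin{aligned}1\le\tau\le\sqrt f:&\quad{\rm Im}\,\mathcal D=-\tau(2b\tau|\lambda|+c_2),\\ \sqrt f\le\tau\le1:&\quad\mathcal D=-2\tau\lambda(|\tilde\lambda|+b\tau)-i(c_2\tau-c_1|\tilde\lambda|),\\ \tau\ge\max(1,\sqrt f):&\quad\mathcal D=-2i\tau|\lambda|(|\tilde\lambda|+b\tau)-i(c_2\tau-c_1|\tilde\lambda|).\end{aligned}$$

This part of the curve never meets the positive real axis. In the last two cases $|\tilde\lambda|<\tau/\sqrt f$, so it also avoids the origin whenever

$$c_1\le c_2\sqrt f . \tag{21}$$

On $[0,\tau_1]$ both roots are real, and

$$\mathcal D=(c_1\tilde\lambda-2b\tau^2\lambda)+i\tau(2\lambda\tilde\lambda-c_2).$$

Here $\lambda\tilde\lambda$ decreases strictly from 1 to 0. If $c_2\ge2$, the curve goes directly into the lower half-plane. If $c_2<2$, it enters the upper half-plane and crosses the real axis once. The crossing occurs at the point $\tau_*$ where $2\lambda\tilde\lambda=c_2$, and there

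$$\mathcal D=(c_1-\Theta\tau_*^2)/\tilde\lambda .$$

Suppose the curve avoids the origin. Its total change of argument is then $3\pi/2$ if this crossing exists and is negative, and $-\pi/2$ otherwise. By the argument principle and the symmetry $\mathcal D(\bar s)=\overline{\mathcal D(s)}$, the number of zeros in ${\rm Re}\,s>0$ is 0 or 2, respectively.

Note that $1-c_1/(f\Theta)=bc_2/\Theta>0$. By the monotonicity of $\lambda\tilde\lambda$, a negative crossing exists precisely when

$$4\Big(1-\frac{c_1}{\Theta}\Big)\Big(1-\frac{c_1}{f\Theta}\Big)>c_2^2 .$$

This is the second inequality in (8), and equality corresponds to a crossing at the origin. Moreover, (8) implies $c_1/f<\Theta<4b/c_2$. Hence

$$c_1^2/f<4bc_1/c_2\le(c_2-1)^2/c_2<c_2^2,$$

which gives (21). We conclude that **(H2) is equivalent to (8)**.

If $f\ge1$, then (21) is automatic, so strict reversal of the inequality gives two zeros with ${\rm Re}\,s>0$.

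Any zero with ${\rm Re}\,s>0$ gives a solution of the linearized vacuum equations with $\phi_0\ne0$ or ${\rm tr}\chi\neq0$. The spatial displacement $-\beta^i/s$, which is tangent to the boundary, puts it in normal coordinates without changing $\phi$ or $\chi$. Rescaling $(s,\omega)$ makes its growth arbitrarily fast. This proves part (d).

## V. Getting a solution in normal coordinates

### A. Existence

By Borel's lemma, there is a smooth metric $\bar g$ of the form (1) with the Taylor series determined by (2) and (4). The Bianchi identities propagate (3) to all orders, so the Ricci tensor of $\bar g$ is flat in the sense of Section III. Choose

$$S^i=-\Box_{\bar g}x^i,\qquad L=\Pi\ell(\bar g).$$

By compatibility, $\bar g$ solves the auxiliary problem up to flat residuals. Criterion (8) persists for short time, so the Proposition gives an exact solution $g$.

The vector $Z^\mu$ is flat and vanishes on the boundary. By (17) and the Bianchi identities, it satisfies

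$$\nabla^\nu\nabla_\nu Z_\mu+R_\mu{}^\nu Z_\nu=0 .$$

The energy estimate for the Dirichlet problem gives $Z^\mu=0$. Thus $g$ is a vacuum metric with the required slicing.

Since $u(z)=0$, the shift is tangent to $\Sigma$. The flow of $-\beta^i$ therefore consists of diffeomorphisms of $\bar\Omega$, whose inverses restrict to $\psi$ on $\Sigma$. Pulling $g$ back by this flow removes the shift and gives exactly (6) and (7). This proves (a).

### B. Uniqueness and continuity

Let $g'$ be any smooth solution with the same data, in normal coordinates $(t,y)$. Then $g'-\bar g$ is flat. On this spacetime, solve for functions $x^i(t,y)$ with

$$-\Box x^i-\epsilon\,u(\phi)\,u(x^i)=S^i(t,x),$$

$$z(x)=0,\qquad\Pi(y)\,[\Pi(x)\,\ell(x)-L(t,x)]=0\qquad(y\in\Sigma).$$

Here $S$, $L$ and $\Pi$ are extended smoothly.

This problem has the form (9), (10), with approximate solution $x=y$. Its principal part is the scalar wave operator. The frozen boundary conditions are $\delta x^z=0$ and $(s+\lambda)\Pi\,\delta x=0$, so (H1) and (H2) hold.

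The Proposition gives a solution with $x-y$ flat. For short time, $x(t,\cdot)$ is $C^1$-close to the identity and preserves $\Sigma$, so it is a diffeomorphism of $\bar\Omega$. In the coordinates $(t,x)$, the metric $g'$ solves the auxiliary problem and differs from $\bar g$ by a flat tensor. It therefore coincides with the auxiliary solution for short time.

The normal coordinates are recovered by the same flow, so any two solutions agree for short time. Restarting at the last time of agreement proves uniqueness on all of $[0,T]$.

Now let compatible data converge to those of a solution $g$ on $[0,T]$. Their Taylor series at $t=0$ converge too. The Borel map, from smooth functions to Taylor series, is a continuous surjection of Fréchet spaces and is therefore open. We can thus choose approximate solutions that converge to $g$ in $C^\infty([0,T]\times\bar\Omega)$. The last part of the Proposition, followed by removal of the shift, completes (b).

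### C. The first order system

The vacuum solution solves the first order system and has $M_i=0$. Conversely, take any smooth solution of the first order problem in (c).

The identity $D_{kij}=\frac12\partial_k\gamma_{ij}$ is preserved by (5). Put $\mathcal A_i=A_i-\partial_i\ln\alpha$ and $\mathcal H=H-\nabla^i\mathcal A_i$. The equation for $K_{ij}$ differs from (2) by $-\alpha\nabla_{(i}\mathcal A_{j)}$ and by terms containing $\mathcal A$ undifferentiated. The Bianchi identities then give

$$\partial_t\mathcal A_i=-2\alpha M_i,\qquad\partial_tM_i=-\tfrac\alpha2(\nabla_i\mathcal H+\nabla^j\nabla_j\mathcal A_i)+\dots,\qquad\partial_t\mathcal H=\dots$$

The dots are linear in $(\mathcal H,M,\mathcal A,\nabla\mathcal A)$, with bounded coefficients. Consider

$$\mathcal E=\int_\Omega\big(4|M|^2+|\nabla\mathcal A|^2+2\mathcal H\,\nabla^i\mathcal A_i+4\mathcal H^2+|\mathcal A|^2\big)\,dV_\gamma .$$

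The integrand is positive definite because $(\nabla^i\mathcal A_i)^2\le3|\nabla\mathcal A|^2$. The principal part of its time derivative is

$$-4\alpha\nabla_j(M^j\mathcal H+M^i\nabla^j\mathcal A_i),$$

whose boundary flux vanishes when $M_i=0$. Hence $d\mathcal E/dt\le C\mathcal E$, and so $\mathcal E=0$. The solution satisfies (2)–(4), and (b) applies. This proves (c). ∎

## VI. Geometrical and physical interpretation

The role of ${\rm tr}\chi$ in (7) can be read from (19). Its first two equations have a nonzero solution with $\phi_0=0$ when $2s\lambda=\omega^2$, that is, when $\lambda=(1+\sqrt2)s$. This happens at a real $s>0$, for every $f$.

In normal coordinates this growing mode is transverse and traceless. It leaves the lapse, $\hat\chi$ and the gauge eigenfields of Ref. [3] unperturbed at the boundary. It is the mode found by Sarbach and Tiglio [10], and no condition on the lapse alone can exclude it. It does, however, change the expansion ${\rm tr}\chi$ of the wave front. Section IV determines how much of that expansion must enter the scalar condition.

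The resulting conditions also let outgoing radiation leave. In the frozen problem with $q=p=0$, take a gravitational wave incident at an angle $0<\theta<\pi/2$. Then $s=i\tau$, $\lambda=s\cos\theta$ and $\omega=\tau\sin\theta$.

The incident wave is described by the formulas of Section IV with $\lambda\to-\lambda$. We keep $\tilde\lambda$ unchanged, since there is no incident lapse wave. Add the incident and reflected contributions to $\chi_{12}$ and to (19), and eliminate the total $W$ and $\phi_0$. The reflection coefficients are

$$|\mathcal R_\times|=\tan^2\frac\theta2,\qquad|\mathcal R_+|=\tan^2\frac\theta2\;\left|\frac{\mathcal D_-}{\mathcal D_+}\right|,$$

$$\mathcal D_\pm=\pm2(r+b)\cos\theta+(c_2-c_1r)\sin^2\theta,\qquad r=\tilde\lambda/s .$$

We have $|\mathcal D_-|\le|\mathcal D_+|$ whenever ${\rm Re}[(r+b)(c_2-c_1\bar r)]\ge0$. Since $r^2=1/f-\sin^2\theta$, there are two cases. For real $r$, the inequality follows from (21). For imaginary $r$, the real part is $bc_2-c_1|r|^2\ge\Theta-c_1>0$. Throughout the range (8), both polarizations are therefore reflected with amplitude at most $\tan^2(\theta/2)$.

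The theorem also covers the static observers proposed in Ref. [3] as a model of an Earth-based laboratory. A bounded smooth region of the Schwarzschild exterior, away from the horizon and in static slicing, satisfies (4) for every $f$. Choose $b$ and $c$ so that (8) holds, and keep $p$ at its static value. By (b), any sufficiently small smooth pulse added to $q$ after $t=0$ generates a unique exact vacuum solution over any preassigned finite time.

## VII. Conclusions and outlook

The radiation eigenfields of Ref. [3] are free boundary data for the nonlinear vacuum equations, in the same gauge and the same first order system in which they were found. Together with the initial data and one boundary scalar, they parametrize the smooth solutions satisfying (8), locally in time. No symmetry, smallness or convexity assumption is needed. Within the family (7) with $b>0$, the range (8) is exactly the uniformly stable one.

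Three limitations remain. The estimates without loss of derivatives were obtained in the auxiliary gauge, and in normal coordinates we have claimed well-posedness only in $C^\infty$. The data refer to a foliation of the boundary, so we have not addressed geometric uniqueness in Friedrich's sense [19]. Finally, boundaries with corners and the stability of discrete schemes require a separate analysis.
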